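\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,array}

\numberwithin{equation}{subsection}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\ti}{\widetilde}
\newcommand{\lin}{\text{---}}
\newcommand{\type}[1]{$\mathrm{(#1)}$}
\newcommand{\typ}[1]{$\mathrm{#1}$}
\newcommand{\totimes}{\mathbin{\tilde\otimes}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
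\newtheorem{remark}[subsection]{Remark}
\newtheorem{de}[subsection]{}

\title[Extremal contractions of type (IA)]{Threefold extremal contractions of type (IA) with arbitrary central curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori and Prokhorov described the threefold extremal curve germs $(X,C)$ of type (IA) with irreducible $C$ by means of a hyperplane section $H\supset C$. We remove the irreducibility assumption. If $X$ has a point of type cD/3, then exactly $17$ dual graphs occur for a general $H$, and four of them belong to $\QQ$-conic bundles. In the cA/m case, and more generally for semistable germs with any number of non-Gorenstein points, we determine exactly which graphs occur for a general $H$, normal or not. We also give equations for the $\QQ$-conic bundles of type (IA) and index three.
\end{abstract}

\maketitle
\tableofcontents

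\section{Introduction}

\begin{definition}
An \emph{extremal curve germ} $(X,C)$ consists of a reduced connected complete curve $C$ and an analytic germ along $C$ of a terminal threefold $X$. One requires $C$ to be the reduced central fiber of a contraction $f:X\to(Z,o)$ for which $-K_X$ is $f$-ample. If $f$ is birational, the germ is \emph{divisorial} or \emph{flipping} according to whether or not a divisor is contracted. If $\dim Z=2$, it is a \emph{$\QQ$-conic bundle germ}.

The curve $C$ may be \emph{reducible} throughout. Since $\QQ$-conic bundles over a singular base are completely known \cite{MP08a}, \cite{MP08b}, we always assume that $Z$ is smooth when it is a surface.
\end{definition}

\begin{de}
Such germs are studied through two surfaces: a general member $F\in|{-}K_X|$, and a general member $H$ of the system $|\OOO_X|_C$ of principal divisors containing $C$. We call a non-Gorenstein germ \emph{of type} \type{IA} if $F\cap C$ is a single point $P$ and, when $P$ has index $4$, the singularity $(F,P)$ is of type \typ{A}. For irreducible $C$ this is the class \type{IA} or \type{IA^\vee} of Mori and Prokhorov \cite{MP11}. They classified it in terms of $H$, building on \cite{KM92} and \cite{Tzi05}.

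For reducible $C$, the germs of index $2$ are classified in \cite[\S 4]{KM92} and \cite[\S 12]{MP08a}. In higher index, the best general result we know is \cite[Th.~1.1]{MP24}, which lists the possible combinations of types of components. In the \typ{cD/3} case it bounds the number of components by $2$, $4$ and $5$ for flipping, divisorial and $\QQ$-conic bundle germs, respectively. It puts no restriction on germs made of components of types \type{k1A} and \type{k2A}, and it does not determine $H$.

In this paper we determine the graph of a general $H$ for all germs of type \type{IA} and index at least $3$, with no assumption on $C$. For points of type \typ{cA/m} we also drop the assumption that $F\cap C$ is a point.
\end{de}

\begin{de}\label{graphs}
Let $\nu:H'\to H$ be the normalization, $\ti H\to H'$ the minimal resolution, and $\pi:\ti H\to H$ the composition. Put $T:=f(H)$. We write $\Delta(H,C)$ for the dual graph of $\pi^{-1}(C)$. A white vertex $\circ$ is a $\pi$-exceptional curve. A vertex $\diamond$ is a curve lying over a curve of singularities of $H$. A black vertex $\bullet$ is the proper transform of any other component of $C$; it will always be a $(-1)$-curve. The \emph{weight} of a vertex is minus its self-intersection number, and the weight $2$ is omitted.

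A \emph{leg of length $n\ge1$} is a chain $\bullet\lin\circ\lin\cdots\lin\circ$ with $n$ vertices, joined to the rest of the graph by one edge starting at its black vertex. The symbol $\boxed{k}$ stands for any set of legs of total length $k$, all attached to the indicated vertex.
\end{de}

\begin{theorem}\label{thm-cD}
Let $(X,C)$ be an extremal curve germ with a point $P$ of type \typ{cD/3}, and let $H\in|\OOO_X|_C$ be general. Then $H$ is normal. According to whether $P$ is simple, double or triple \textup(see \textup{\ref{setup-cD})}, the graph $\Delta(H,C)$ is
\[
\begin{array}{r@{\,}c@{\,}l}
\boxed{k_1}\lin\overset{3}{\circ}\lin&\circ&\lin\overset{3}{\circ}\lin\boxed{k_2}\\[-2pt]
&|&\\[-2pt]
&\underset{3}{\circ}&\lin\boxed{k_3}
\end{array}
\qquad
\begin{array}{r@{\,}c@{\,}l}
&\circ&\\[-3pt]
&|&\\
\boxed{k_1}\lin\overset{3}{\circ}\lin\circ\lin&\overset{3}{\circ}&\lin\circ\lin\boxed{k_2}\\[-2pt]
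&|&\\[-3pt]
&\circ&
\end{array}
\]
\[
\text{or}\qquad
\begin{array}{r@{\,}c@{\,}l}
&\circ&\lin\circ\\[-3pt]
&|&\\
\boxed{k_1}\lin\circ\lin\circ\lin&\overset{3}{\circ}&\lin\circ\lin\circ\\[-2pt]
&|&\\[-3pt]
&\circ&
\end{array}
\]
The numbers $k_j$ and the type of $f$ are given by the following table. In the divisorial case the singularity $(T,o)$ is also shown.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
$P$&flipping&divisorial&$\QQ$-conic bundle\\\hline
simple&$(1,0,0)$&$(1,1,1)$: \typ{D_4}&$(2,1,1)$\\
&$(1,1,0)$&$(2,0,0)$: \typ{A_2}&\\
&&$(2,1,0)$: smooth&\\\hline
double&$(1,0)$&$(1,1)$: \typ{D_5}&$(2,1)$\\
&$(0,1)$&$(2,0)$: \typ{D_4}&\\\hline
triple&&$(1)$: \typ{E_6}&
\end{tabular}
\end{center}
An entry $k_j=2$ means either one leg or two legs, so there are $17$ graphs. Each of them is the graph of a general $H$ on some germ.
\end{theorem}

The six graphs with one black vertex are those of \cite[6.2, 6.3]{KM92} and \cite[Th.~1.4]{MP11}. The other eleven have reducible $C$. Divisorial contractions onto a smooth threefold with an elephant of type \typ{E_6} were studied from the side of the base by Ducat \cite{Duc16}.

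\begin{definition}
A non-Gorenstein extremal curve germ is \emph{semistable} if there is a normal surface $F\in|{-}K_X|$ such that $F_Z:=\Spec_Zf_*\OOO_F$ is a surface with at worst Du Val points of type \typ{A} (cf.\ \cite{KM92}). Here $F$ may contain components of $C$.
\end{definition}

\begin{definition}\label{def-adm}
We write $[c_1,\dots,c_n]=c_1-1/[c_2,\dots,c_n]$. Let $0<a<m$ and $\gcd(a,m)=1$. A \emph{block of index $m$} is a chain of one of the following two kinds. A number $\alpha$ is assigned to each of its two ends.

A \emph{normal block} is a white chain with weights $c_i\ge2$ such that $[c_1,\dots,c_n]=dm^2/(dma-1)$ for some $d\ge 1$. Thus it resolves a non-Du Val \typ{T}-singularity \cite{KSB88}. We put $\alpha=a/m$ at the first end and $\alpha=1-a/m$ at the last.

A \emph{non-normal block} is a chain
\[
\overset{a_r}{\circ}\lin\cdots\lin\overset{a_1}{\circ}\lin M\lin
\overset{b_1}{\circ}\lin\cdots\lin\overset{b_s}{\circ},
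\]
where $[a_1,\dots,a_r]=m/a$, $[b_1,\dots,b_s]=m/(m-a)$, and the \emph{middle chain} is
\[
M=\overset{c_1}{\diamond}\quad(k=1)\qquad\text{or}\qquad
M=\overset{c_1}{\diamond}\lin\overset{c_2}{\circ}\lin\cdots\lin\overset{c_{k-1}}{\circ}\lin\overset{c_k}{\diamond}\quad(k\ge2).
\]
All white vertices have weight at least $2$, and we require
\begin{equation}\label{eq-M}
\sum_{i=1}^{k}(c_i-2)\le1,\qquad \sum_{i=2}^{k-1}(c_i-2)\le2.
\end{equation}
At the two ends we put $\alpha=1/[a_r,\dots,a_1]$ and $\alpha=1/[b_s,\dots,b_1]$.

Take a chain $\mathsf B_1\lin\bullet\lin\mathsf B_2\lin\cdots\lin\bullet\lin\mathsf B_n$ of $n\ge1$ blocks, and attach any legs to vertices of the blocks outside the middle chains. The resulting graph is \emph{admissible} if it has a non-white vertex and
\begin{enumerate}
\item[(a)] its intersection form is negative semi-definite;
\item[(b)] $\alpha+\alpha'>1$ for any two ends of blocks joined by a black vertex;
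\item[(c)] every vertex of every middle chain has coefficient at least $2$ in the fundamental cycle.
\end{enumerate}
The fundamental cycle is the least effective cycle $G\ne0$ with $G\cdot E\le0$ for all vertices $E$.
\end{definition}

\begin{theorem}\label{thm-ss}
A graph is equal to $\Delta(H,C)$ for a general member $H\in|\OOO_X|_C$ on some semistable germ $(X,C)$ if and only if it is admissible.

The blocks correspond to the non-Gorenstein points of $X$, a block of index $m$ to a point of type \typ{cA/m}. The middle chains correspond to the curves of singularities of $H$. The contraction $f$ is birational if the graph is negative definite, and is a $\QQ$-conic bundle otherwise.
\end{theorem}

\begin{corollary}\label{cor-IA}
The graphs of general members $H\in|\OOO_X|_C$ on germs of type \type{IA} and index at least $3$, with arbitrary $C$, are exactly the $17$ graphs of Theorem \textup{\ref{thm-cD}} and the admissible graphs with a single block of index at least $3$.
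\end{corollary}

\begin{remark}
For irreducible $C$, the shape of the graphs in Theorem \ref{thm-ss} is known from \cite{Tzi05}, \cite{MP11} (one block) and \cite{Mor02} (two blocks); see also \cite{HTU17}. For $k\ge2$ the inequalities \eqref{eq-M} are due to Tziolas \cite{Tzi05}, \cite{Tzi09}. Conic bundles whose section $H$ has only \typ{T}-singularities were studied by Prokhorov \cite{Pro04}, who constructed series with reducible fibers.

The theorem gives new information even for irreducible $C$. In \cite[Prop.~6.3, 6.6]{MP11} the generality of a non-normal $H$ is decided only under additional assumptions, whereas (c) is the exact condition on the graph. Examples are given in \ref{examples}.

We do not separate flipping from divisorial germs in Theorem \ref{thm-ss}. Nor do we discuss whether every germ made of components of types \type{k1A} and \type{k2A} is semistable.
\end{remark}

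In index three, which includes the \typ{cD/3} case, the $\QQ$-conic bundles can be given by equations. Let $\mm\subset\OOO_{o,Z}$ be the maximal ideal.

\begin{theorem}\label{thm-3}
Let $(X,C)$ be a $\QQ$-conic bundle germ of type \type{IA} and index $3$. Then $X$ embeds over $Z$ in $\PP(1,1,1,2,3)\times Z$, with coordinates $x_1,x_2,w,y,z$, so that the following holds. The image is defined by the $4\times4$ Pfaffians of a homogeneous skew-symmetric $5\times5$ matrix, and modulo $(x_1,\mm)$ these Pfaffians generate the ideal
\begin{equation}\label{eq-ideal}
(x_2w,\ w^2,\ x_2y,\ x_2^3+wy,\ wz-y^2).
\end{equation}
Conversely, any terminal threefold of this form which does not contain the section $(0:0:0:0:1)\times Z$ is a $\QQ$-conic bundle of index $3$ over $Z$.
\end{theorem}

An explicit example with a \typ{cD/3} point is given in \ref{ex-pf}.

\begin{de}\textbf{Conventions.}
The ground field is $\CC$. A general member of $|\OOO_X|_C$ is the divisor of a general element of a sufficiently large finite-dimensional subspace of $\mm=H^0(X,I_C)$. The symbol $\sharp$ denotes pull-back to the index-one cover. In Section \ref{sec-cD} we use the notation of \cite[\S 8]{Mor88} for $\ell$-structures. Numbered items of \cite{MP11}, \cite{MP19} and \cite{MP21} refer to the arXiv versions.
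\end{de}

\section{Preliminaries}

\begin{de}\label{facts}
We use the following properties of an extremal curve germ; see \cite[\S 1]{Mor88}, \cite[\S 4]{MP08a}, or the survey \cite[\S\S 2--3]{MP19}.
\begin{enumerate}
\item[(i)] $H^1(X,\OOO_X(-nK_X))=0$ for $n\ge0$. The components of $C$ are smooth and rational, $p_a(C)=0$, and $\operatorname{Pic}X\simeq H^2(C,\ZZ)$. The germ of $X$ along a proper connected subcurve of $C$ is a birational extremal curve germ.
\item[(ii)] If $X$ is not Gorenstein, then components of $C$ meet only at non-Gorenstein points.
\item[(iii)] If $f$ is birational, then $R^1f_*\omega_X=0$. If $f$ is a $\QQ$-conic bundle, then $R^1f_*\omega_X\simeq\omega_Z$, and a subscheme $V$ supported on $C$ with $H^1(\omega_X\otimes\OOO_V)\ne0$ contains the scheme fiber over $o$ \cite[Th.~4.4]{MP08a}. So in both cases $H^1(\omega_X\otimes\OOO_V)=0$ if $-K_X\cdot V<2$.
\end{enumerate}
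Let $F\in|{-}K_X|$ be any member. By (iii), the map $\OOO_Z\to f_*\OOO_F$ is surjective in the birational case. In the $\QQ$-conic bundle case there is an exact sequence
\begin{equation}\label{eq-double}
0\longrightarrow\OOO_Z\longrightarrow f_*\OOO_F\longrightarrow\omega_Z\longrightarrow0.
\end{equation}
Hence $f_*\OOO_F=\OOO_Z\oplus\OOO_Z\rho$, where $\rho^2\in\OOO_Z$ is the discriminant.
\end{de}

\begin{lemma}[{\cite[Lemma 2.3.3]{MP11}}]\label{lem-leg}
Let $\Gamma$ be a smooth complete curve on a normal surface $S$, with $(K_S+\Gamma)\cdot\Gamma<0$. Suppose that $(S,\Gamma)$ is not PLT at $P\in\Gamma$ and that $S\setminus\{P\}$ is Gorenstein. Then $S$ has at most one singular point on $\Gamma\setminus\{P\}$. Such a point is Du Val of type \typ{A}, and the proper transform of $\Gamma$ meets an end of its exceptional chain.
\end{lemma}

\begin{de}\label{fund}
Let $H\in|\OOO_X|_C$ be smooth outside $C$ and contain no $f$-exceptional curve other than those of $C$ in the birational case. A general member has these properties. In the birational case $T$ is normal, because $Z$ is Cohen--Macaulay, and $\Delta(H,C)$ is negative definite. In the $\QQ$-conic bundle case we consider only members with smooth $T$. Then $\ti H\to T$ is a rational curve fibration, and $\Delta(H,C)$ is negative semi-definite but not definite. In both cases every proper subgraph is negative definite.

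Suppose that $T$ is a curve, or a surface with at worst a rational singularity. Then the compact part of the divisor on $\ti H$ of a general $g\in\mm$ is the fundamental cycle $G$ \cite{Art66}. The remaining part meets only those compact curves $E$ for which $G\cdot E<0$.
\end{de}

\begin{lemma}\label{lem-G}
In an admissible graph, adjacent vertices of a block have coprime coefficients in $G$. Moreover, $G\cdot E=0$ for each vertex $E$ whose coefficient is at least $2$.
\end{lemma}

\begin{proof}
Contract the legs, and then contract $(-1)$-curves of the remaining chain. We arrive at a chain with all weights $\ge2$, or at one vertex of weight $0$ or $1$. Its fundamental cycle is reduced, and $G$ is the total transform of this cycle. This proves the second assertion. When the chain is rebuilt, a new end vertex gets the coefficient $1$, and a new inner vertex gets the sum of the coefficients of its neighbors. This proves the first.
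\end{proof}

\section{Construction of extremal curve germs}

\begin{de}\textbf{Gluing} (cf.\ \cite[\S 1b]{Mor88})\textbf{.}\label{glue}
For $i=1,2$, let $X_i$ be a germ of a terminal threefold along a point or a complete curve. Let $t$ be a function on $X_i$, put $H_i=\{t=0\}$, and let $(\Gamma_i,P_i)\subset H_i$ be an irreducible curve germ. Assume that $X_i$ and $H_i$ are smooth along $\Gamma_i\setminus\{P_i\}$, and that the proper transform of $\Gamma_i$ is a smooth disk $\{\sigma_i=0,\ |\tau_i|<2\}$ in local coordinates $\tau_i,\sigma_i$ on $\ti H_i$.

Near the annulus $\frac12<|\tau_i|<2$, extend $\tau_i$ and $\sigma_i$ to $X_i$. Then $\tau_i,\sigma_i,t$ are coordinates there. Glue by
\[
\tau_2=\tau_1^{-1},\qquad\sigma_2=\tau_1\sigma_1,\qquad t=t.
\]
We obtain a terminal threefold germ $X$ with a surface $H=\{t=0\}$. The two disks form a complete rational curve, whose proper transform on $\ti H$ is a $(-1)$-curve.

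In particular, take
\begin{equation}\label{eq-legpiece}
X_2=\{\xi\eta=\zeta^n+t^N\},\qquad\Gamma_2=\text{the $\xi$-axis}.
\end{equation}
If the proper transform of $\Gamma_1$ meets an exceptional curve $E\subset\ti H_1$ transversally at a general point, then this operation attaches a leg of length $n$ to $E$.
\end{de}

\begin{lemma}\label{lem-contr}
Let $(X,C)$ be a germ of a terminal threefold along a connected complete curve, with $K_X$ negative on every component. Let $H=\{t=0\}\supset C$ be smooth outside $C$. Assume the following.
\begin{enumerate}
\item[(i)] The curves of singularities of $H$ are disjoint, smooth and rational. Along each of them $H$ generically has normal crossings, and the preimage of each of them in $H'$ is connected of arithmetic genus $0$.
\item[(ii)] The curve $\pi^{-1}(C)$ is the central fiber of a morphism $\ti H\to(T,o)$ which is either a resolution of a smooth or rational surface point, or a rational curve fibration.
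\end{enumerate}
Then $(X,C)$ is an extremal curve germ. It is birational in the first case of \textup{(ii)}, and a $\QQ$-conic bundle over a smooth base in the second.
\end{lemma}

\begin{proof}
Since $H$ is Cohen--Macaulay, a function on $H'$ descends to $H$ exactly when its restriction to the preimage $C_0'$ of each curve of singularities $C_0$ descends to $C_0$. So $\nu_*\OOO_{H'}/\OOO_H$ is the sum of the sheaves $\nu_*\OOO_{C_0'}/\OOO_{C_0}\simeq\OOO_{\PP^1}(-1)$, which have no cohomology. Hence (ii) gives a morphism $f_H:H\to T$ with $f_{H*}\OOO_H=\OOO_T$ and $R^1f_{H*}\OOO_H=0$.

If $f_H$ is birational, it extends to the deformation $X$ of $H$ by \cite[(11.4)]{KM92}. Otherwise we argue as in \cite[Lemma 6.8.2]{MP11}. The scheme fiber $V$ of $f_H$ over $o$ has $h^0(\OOO_V)=1$ and $h^1(\OOO_V)=0$. It is a locally complete intersection in $X$. Its normal bundle is an extension of $\OOO_V$ by $\OOO_V$, hence is trivial. So the Douady space $Z$ of $X$ is a smooth surface at $[V]$. The map from the universal family to $X$ induces an isomorphism of the conormal bundles of $V$, and is therefore an isomorphism near $V$. This gives $f:X\to Z$.
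\end{proof}

\begin{lemma}\label{lem-stable}
Let $H=\{t=0\}\in|\OOO_X|_C$. Suppose that near a point $P$ we have $X=\{\gamma(\xi,\eta,\zeta)=t^N\}/\muu_m$, where $\gamma$ is an invariant with at most an isolated critical point, and $N$ is sufficiently large in terms of the germ $(H,C,P)$. Let $g\in\mm$. Then the surfaces $H_\lambda=\{t+\lambda g=0\}$, $|\lambda|\ll1$, form a trivial family near $P$, and the dual graph of $(H_\lambda,C)$ at $P$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Eliminate $t$ on $H_\lambda$. Its equation becomes $\gamma+h_\lambda=0$ with $h_\lambda\in(\xi,\eta,\zeta)^N$, and $C$ is unchanged. By finite determinacy, a family of equivariant coordinate changes takes $\gamma+h_\lambda$ to $\gamma$. It agrees with the identity to an order that tends to infinity with $N$. Such a change does not alter the way in which the branches of $C$ meet the exceptional divisor.
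\end{proof}

\section{Case \typ{cD/3}}\label{sec-cD}

This section contains the proof of Theorem \ref{thm-cD}.

\begin{de}\textbf{Setup.}\label{setup-cD}
The irreducible case is \cite[6.2, 6.3]{KM92} and \cite[Th.~1.4]{MP11}, so we assume that $C=\bigcup C_i$ is reducible. By \cite[Prop.~3.2]{MP21}, $P$ is the only non-Gorenstein point, every $C_i$ contains $P$, and the $C_i$ are disjoint elsewhere. Write
\[
(X,P)=\{\phi=0\}\subset\CC^4_{x_1,x_2,y,z}/\muu_3(1,1,2,0).
\]
Give the variables the degrees $1,1,2,3$, and denote by $h_d$ the part of degree $d$ of a series $h$. The \emph{order} of a function refers to these degrees. By \cite[4.1]{MP11},
\[
\phi=\delta(x_1,x_2)+\phi_6+\phi_9+\cdots,
\]
where $\delta\ne0$ is a cubic form and $\phi_6$ contains both $z^2$ and $y^3$. This shape is preserved by equivariant changes of coordinates. Factor $\delta=\prod l_j^{e_j}$ into powers of non-proportional linear forms. The point $P$ is \emph{simple}, \emph{double} or \emph{triple} if $\max e_j=1$, $2$ or $3$, respectively.

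Again by \cite[4.1]{MP11}, $-K_X\cdot C_i=1/3$, and each $C_i^\sharp$ is the $x_1$-axis in suitable coordinates. Thus in our coordinates $C_i^\sharp$ is smooth and tangent to a line $l_j=y=z=0$. We say that $C_i$ \emph{belongs to} $l_j$.
\end{de}

We need two facts from the irreducible case. The hypothesis below is the condition $\ell(P)\ge3$ of \cite{MP11}.

\begin{theorem}[{\cite[Th.~4.8]{MP11}}]\label{known}
Let $C_i$ belong to a multiple factor of $\delta$.
\begin{enumerate}
\item[(i)] The sheaf $\gr^1_{C_i}\OOO$ has an $\ell$-direct summand $(-1+2P^\sharp)$.
\item[(ii)] On the germ $(X,C_i)$, a general member of $|\OOO_X|_{C_i}$ is normal and has a rational singularity at $P$. The graph of this singularity has a vertex of weight $3$ with four neighbors.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-one}
At most one component of $C$ belongs to a multiple factor of $\delta$.
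\end{lemma}

\begin{proof}
We apply to thickened curves the argument used for reduced curves in \cite[1.14]{Mor88} and \cite[\S 2]{MP24}. Suppose that $C_1$ and $C_2$ belong to the multiple factor $x_2$. Let $J_i$ be the kernel of $I_{C_i}\to\gr^1_{C_i}\OOO\to(-1+2P^\sharp)$. Put
\[
\FFF_i=\omega_X\totimes\OOO/J_i,\qquad\FFF=\omega_X\totimes\OOO/(J_1\cap J_2).
\]
The sheaf $\FFF_i$ is an extension of $\gr^0_{C_i}\omega=(-1+2P^\sharp)$ by $(-1+P^\sharp)$, so $H^0(\FFF_i)=0$. The subscheme defined by $J_1\cap J_2$ has anticanonical degree $4/3$, so $H^1(\FFF)=0$ by \ref{facts}(iii). Therefore the last term of the exact sequence
\[
0\to\FFF\to\FFF_1\oplus\FFF_2\to
\bigl(\omega_{X^\sharp}\otimes\OOO/(J_1^\sharp+J_2^\sharp)\bigr)^{\muu_3}\to0
\]
vanishes. A generator of $\omega_{X^\sharp}$ has $\muu_3$-weight $1$. So $J_1^\sharp+J_2^\sharp$ contains all semi-invariants of $\muu_3$-weight $2$.

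On $C_i^\sharp$ we have $x_2=p_i(x_1)$ with $p_i\in(x_1^4)$. The generator of $I_{C_i}^\sharp/J_i^\sharp$ has $\muu_3$-weight $1$, so we may take it to be $x_2-p_i$. Hence the preimage of $J_i^\sharp$ in $\CC\{x_1,x_2,y,z\}$ is generated by semi-invariants
\[
(x_2-p_i)^2,\qquad y-q_i(x_1,x_2),\qquad z-r_i(x_1,x_2).
\]
The last one has order $3$. So the degree $2$ parts of the elements of $J_1^\sharp+J_2^\sharp$ are spanned by $x_2^2$, $y-(q_1)_2$ and $y-(q_2)_2$. These cannot span the four-dimensional space $\langle x_1^2,x_1x_2,x_2^2,y\rangle$, a contradiction.
\end{proof}

\begin{de}\textbf{Computation} (cf.\ \cite[6.7]{KM92})\textbf{.}\label{comp}
Let $t$ be a function on $(X,P)$ vanishing at $P$ such that $t_3$ contains $z$. Eliminating $z$, we write $H=\{t=0\}$ as
\[
\{\gamma=0\}/\muu_3(1,1,2),\qquad\gamma=\delta+\gamma_6(x_1,x_2,y)+\cdots,
\]
where $\gamma_6$ contains $y^3$. Let $\beta:\bar H\to H$ be the blowup with weights $\frac13(1,1,2)$. Its exceptional divisor is $\Xi=\sum e_j\Theta_j$, where $\Theta_j=\{l_j=0\}\subset\PP(1,1,2)$. We have
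\begin{equation}\label{eq-K}
K_{\bar H}=\beta^*K_H-\tfrac23\Xi,\qquad\Xi\cdot\Theta_j=-\tfrac32,\qquad K_{\bar H}\cdot\Theta_j=1.
\end{equation}
Because of the term $y^3$, the vertex $O$ of $\PP(1,1,2)$ is an \typ{A_1}-point of $\bar H$. Its resolution separates the $\Theta_j$.

Suppose that $l_j=x_2$. Near $\Theta_j\setminus\{O\}$ we use the coordinates $s=x_1^3$, $\xi=x_2/x_1$, $\eta=y/x_1^2$. Then $\Xi=\{s=0\}$, and $\bar H$ is given by
\[
\xi^{e_j}\cdot(\text{unit})+s\gamma_6(1,\xi,\eta)+s^2(\cdots)=0.
\]
If $e_j=1$, this surface is smooth along $\Theta_j\setminus\{O\}$. If $e_j\ge2$, its singular points there are the roots of the cubic polynomial $\gamma_6(1,0,\eta)$, and a simple root is a point of type $\mathrm A_{e_j-1}$.

Call $t$ \emph{good} if $t_3$ contains $z$ and, in case $\delta$ has a multiple factor $l$, the corresponding cubic has three distinct roots. In that case goodness is a Zariski open condition on the restriction of $t_3$ to $l=0$.

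If the singularities of $\bar H$ are Du Val, then by \eqref{eq-K} the proper transforms of the $\Theta_j$ are exactly the vertices of weight $3$ in the graph of $(H,P)$. Each has as many neighbors as there are singular points on $\Theta_j$. We draw two conclusions.

(i) If $t$ is good, then $(H,P)$ is an isolated singularity. Its graph has a vertex of weight $2$ joined to all the $\Theta_j$, and each $\Theta_j$ carries three white chains of length $e_j-1$. These are the graphs of Theorem \ref{thm-cD} without the boxes. Along each such chain the pull-back of $\Xi$ has multiplicities $e_j-1,\dots,1$.

(ii) Suppose that $(H,P)$ is a rational singularity whose graph has a vertex of weight $3$ with four neighbors. Then $t$ is good. Indeed, the singular points of $\bar H$ are rational hypersurface points, hence Du Val.
\end{de}

For a linear factor $l$ of $\delta$, let $C^l$ be the union of $P$ and the components belonging to $l$. Let $V_l(X,C)$ be the space of restrictions of $h_3$ to $l=0$, where $h$ runs through the functions on the germ $(X,C)$ vanishing at $P$. The next lemma is the key step. It shows that components belonging to other factors impose no conditions on this space.

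\begin{lemma}\label{lem-restr}
$V_l(X,C)=V_l(X,C^l)$.
\end{lemma}

\begin{proof}
Let $l'$ be a linear form not dividing $\delta$. The local divisor $\{l'=0\}$ meets $C$ only at $P$, so it is a divisor on $X$. It has degree $1/3$ on every $C_i$, and its sum with $K_X$ is Cartier. By \ref{facts}(i) it lies in $|{-}K_X|$. Two such divisors span a pencil. After multiplying the coordinates by units, the members of this pencil are given near $P$ by $F_{l'}=\{l'=0\}$, where $l'$ now runs through all non-zero linear forms.

A component not belonging to $l$ has local intersection number $1/3$ with $F_l$ at $P$, so it does not meet $F_l$ elsewhere. Thus $F_l\cap C\subset C^l$, and a function $h$ on $(X,C^l)$ defines an element of $f_*\OOO_{F_l}$. If $f$ is birational, this element lifts to $\OOO_Z$ and we are done.

Let $f$ be a $\QQ$-conic bundle. Then $h|_{F_l}=h'+h''\rho$ with $h',h''\in\OOO_Z$. It suffices to prove that $\rho$ has order greater than $3$ at $P$.

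For $l'\nmid\delta$, the singularity of $F_{l'}^\sharp$ is of type \typ{D_4}. So $(F_{l'},P)$ is neither smooth nor of type \typ{A}, and the discriminant of the double cover $F_{l'}\to Z$ lies in $\mm^3$. The sequences \eqref{eq-double} for the members of the pencil are the restrictions of one such sequence on $Z\times\PP^1$. Hence the discriminant varies holomorphically with $l'$, and $\rho^2\in\mm^3$ for $F_l$ as well. Thus $\rho^2$ has order at least $9$.

The associated graded ring of $(F_l^\sharp,P^\sharp)$ is $\CC[x_1,x_2,y,z]/(l,\phi_6)$. It is a domain, because $\phi_6$ contains $z^2$ and $y^3$. So $\rho$ has order at least $9/2$.
\end{proof}

\begin{corollary}\label{cor-good}
A general $t\in\mm$ is good, and $H=\{t=0\}$ is normal.
\end{corollary}

\begin{proof}
On a birational germ a general function has $z$ in its degree $3$ part, because the restriction of $z$ to a general $F\in|{-}K_X|$ lifts to $X$. If $\delta$ is squarefree, choose $l$ with $C^l\ne C$. Then $(X,C^l)$ is either $(X,P)$ or a birational germ, and Lemma \ref{lem-restr} applies.

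Let $l$ be a multiple factor. By Lemma \ref{lem-one}, $C^l$ is a point or an irreducible curve. In the first case $V_l$ is the space of all forms of degree $3$ on $l=0$, and a general one is good by Bertini's theorem. In the second case a general function on $(X,C^l)$ is good by \ref{known}(ii) and \ref{comp}(ii). Lemma \ref{lem-restr} again shows that $t$ is good.

So $H$ has an isolated singularity at $P$. It is therefore generically smooth along each $C_i$, and hence normal.
\end{proof}

\begin{de}\textbf{The list of graphs.}
The proper transform of $C_i$ on $\bar H$ misses $O$ and has intersection number $1$ with $\Xi$. Let $C_i$ belong to $l_j$. By \ref{comp}(i), its proper transform on $\ti H$ meets $\Theta_j$ if $e_j=1$, and meets the far end of one of the three chains if $e_j\ge2$. The point $(H,P)$ is not log terminal, since $H^\sharp$ has multiplicity $3$. By Lemma \ref{lem-leg} and \eqref{eq-K}, each $C_i$ gives a leg.

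Let $k_j$ be the total length of the legs belonging to $l_j$. If $e_j\ge2$, each of the three chains carries at most one leg, and this leg has length $1$. Otherwise there would be a proper subgraph $\circ\lin\bullet\lin\circ$ or $\bullet\lin\circ\lin\bullet$, which is not negative definite.

Contract the legs and the chains that carry them. The weight of $\Theta_j$ becomes $3-k_j$, so $k_j\le2$. Now contract the remaining $3-k_j$ chains. Then
\[
\Theta_j^2=-(3-k_j)+(3-k_j)\frac{e_j-1}{e_j}=-\frac{3-k_j}{e_j}.
\]
Hence the graph is negative semi-definite if and only if
\[
\sum_j\frac{e_j}{3-k_j}\le2,
\]
and equality holds exactly for $\QQ$-conic bundles. The non-zero solutions are the entries of the table in Theorem \ref{thm-cD}.

For the entries marked divisorial, contracting $(-1)$-curves gives the stated type of $T$. Then $Z$ is Gorenstein, so $f$ is not small.

The only remaining reducible case is $(1,1,0)$. Here $T$ is a quotient singularity, and both black vertices have coefficient $1$ in $G$. Let $D_i$ be a small two-dimensional disk transversal to $C_i$ at a general point. By \ref{fund}, $f|_{D_i}$ is an embedding. Also $D_1+D_2\sim-3K_X$. A complete curve $L\subset X\setminus C$ would satisfy $3\le-3K_X\cdot L\le2$. So $f$ is flipping.
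\end{de}

\begin{de}\textbf{Existence.}
Take one of the eleven graphs with at least two black vertices. Start with the terminal point
\[
\{t^2+\delta+y^3+x_1^6+x_2^6=0\}/\muu_3(1,1,2,0),\qquad
\delta=x_1x_2(x_1+x_2)\ \text{ or }\ x_1x_2^2.
\]
The function $t$ is good. Attach the required legs by \ref{glue}, with $N\gg0$. By \eqref{eq-K}, each new curve has $K_X\cdot C_i=-1+\frac23<0$. The graph contracts to a quotient singularity, a smooth point or a $0$-curve. By Lemma \ref{lem-contr}, $(X,C)$ is an extremal curve germ.

Consider a general member $H_\lambda=\{t+\lambda g=0\}$ with $\lambda$ small. Its graph is in our list, and the factor of $\delta$ to which $C_i$ belongs does not depend on the member. So it remains to compare the lengths of the legs belonging to simple factors. Such a leg has length $1$ exactly when $\bar H$ is smooth along the proper transform of $C_i$, which is an open condition. A leg of length $2$ keeps its \typ{A_1}-point by Lemma \ref{lem-stable}. Thus $\Delta(H_\lambda,C)=\Delta(H,C)$, and Theorem \ref{thm-cD} is proved.
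\end{de}

\section{Semistable case: the graph of $H$}\label{sec-nec}

Here we show that the graph of a general $H=\{t=0\}$ on a semistable germ is admissible.

\begin{de}\textbf{Setup.}
Let $F$ be as in the definition of semistability. Since $K_F\sim0$, the morphism $F\to F_Z$ is crepant. Every non-Gorenstein point of $X$ is a singular point of $F$, so $F_Z$ is singular. By \ref{facts}, $F_Z$ is either a subvariety or a double cover of $Z$. In both cases it has one point over $o$, and a general $t$ cuts out a node on it. Thus $F_Z=\{xy=t^{n}\}$, and $F$ is a toric partial resolution of $F_Z$.

It follows that $B:=F\cap H$ is a reduced chain of smooth curves. Its two end components are non-compact, and the others are components of $C$. At smooth points of $B$, both $X$ and $H$ are smooth.

Let $P$ be a node of $B$, of index $m\ge1$ on $X$. Then $F^\sharp=\{\xi\eta=t^{n'}\}$ for some $n'$, and $F^\sharp$ is cut out on $X^\sharp$ by a semi-invariant $\zeta$ whose weight is prime to $m$. By the equivariant Morse lemma,
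\begin{equation}\label{eq-node}
(X,P)=\{\xi\eta=\phi(\zeta^m,t)\}/\muu_m(a,-a,1,0),\qquad F=\{\zeta=0\}.
\end{equation}
If $\phi(\zeta^m,0)\ne0$, then $(H,P)$ is a \typ{T}-singularity or a smooth point, with toric boundary $B$. Otherwise $H$ has two branches at $P$. They meet along the $\zeta$-axis, which is part of a component of $C$. We call such a component a \emph{double curve}. Each branch is toric, and its boundary consists of the double curve and one branch of $B$.

Every component of $C$ meets the ample divisor $F$. So all curves of singularities of $H$ are double curves.

By \ref{facts}(ii), a Gorenstein node lies on an end component of $B$. It is not the only node, so the other branch of $B$ through it is compact. This branch is the only component of $C$ through the node, and $H$ is normal there.
\end{de}

Take a meromorphic $3$-form with divisor $-F-H$. Its residue gives a $2$-form on $\ti H$ with divisor $-D$. The divisor $D$ is effective, because $\ti H\to H'$ is the minimal resolution. By \eqref{eq-node}, near $\pi^{-1}(F)$ it is the reduced toric boundary. In particular, $\pi^{-1}(F)\subset D$. The non-compact components of $D$ are the proper transforms $\Upsilon_1$, $\Upsilon_2$ of the ends of $B$.

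\begin{proposition}\label{prop-chain}
The divisor $D$ is a reduced chain joining $\Upsilon_1$ to $\Upsilon_2$, and its compact components are smooth rational curves. The other components of $\pi^{-1}(C)$ form legs attached to $D$.
\end{proposition}

\begin{proof}
For a compact component $E$ of multiplicity $1$ in $D$, adjunction gives
\[
(D-E)\cdot E=2-2p_a(E).
\]
Suppose that $E$ meets another component of multiplicity $1$ transversally at one point. Then $E\simeq\PP^1$, and $E$ meets exactly one more component of $D$. This component has multiplicity $1$, and the intersection is again transversal at one point. Starting from $\Upsilon_1$ we obtain a reduced chain, which can end only at $\Upsilon_2$. It is a connected component of $D$.

If $f$ is birational, then $H^1(\OOO_{\ti H}(-D))=H^1(\omega_{\ti H})=0$, so $D$ is connected. In the $\QQ$-conic bundle case, any other connected component $D_1$ is compact and has $\omega_{D_1}\simeq\OOO_{D_1}$. Then $H^1(\OOO_{D_1})\ne0$, which is impossible in a rational curve fibration.

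Let $E\not\subset D$ be a compact curve. Then $E^2<0$ and $K_{\ti H}\cdot E=-D\cdot E\le0$. So $E$ is either a $(-1)$-curve with $D\cdot E=1$, or a $(-2)$-curve disjoint from $D$. In the first case $E$ is not $\pi$-exceptional. In the second it is, because $\pi(E)$ misses $F$. A connected component of the union of these curves is negative definite and contains a $(-1)$-curve. By successive contraction it is a leg.
\end{proof}

In particular, in the birational case $T$ is smooth or a cyclic quotient singularity, so \ref{fund} applies.

\begin{de}\textbf{Double curves.}\label{double}
Let $C_0$ be a double curve through a node $P$. Since $F\cap C$ is connected and $p_a(C)=0$, we have $C_0\cap F=\{P\}$. So $C_0$ meets the rest of $C$ only at $P$. The two branches of $(H,P)$ give chains $[a_1,\dots,a_r]=m/a$ and $[b_1,\dots,b_s]=m/(m-a)$, numbered starting from $C_0$.

The curve $C_0'=\nu^{-1}(C_0)$ has degree $2$ over $C_0$, and its proper transform lies in $D$. By Proposition \ref{prop-chain}, every exceptional curve meeting $D$ belongs to $D$. There are two cases.

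If $C_0'$ is irreducible, both neighbors of its proper transform lie over $P$. So $H'$ is smooth along the rest of $C_0'$, and we get a middle chain with $k=1$.

If $C_0'=C_1'+C_2'$, follow the chain $D$ from $C_1'$ away from $P$. It passes through the exceptional curves, if any, over a point $Q'\in C_1'$. Then it reaches a non-exceptional curve, which must be $C_2'$. We get a middle chain with $k\ge2$. The germ $(H',Q')$ is toric with boundary $C_1'+C_2'$. Put $Q=\nu(Q')$.

No leg is attached to the middle chain, by \ref{facts}(ii).

Since $H$ is Cohen--Macaulay, its functions near $C_0$ are the functions on $H'$ whose restriction to $C_0'$ descends to $C_0$. So $H$ has normal crossings along $C_0\setminus\{P\}$, except for two pinch points $x^2=y^2z$ if $k=1$, and the point $Q$ if $k\ge2$.

Let $k\ge2$ and $\sigma=\sum_{i=2}^{k-1}(c_i-2)$. Choose the toric structure so that a coordinate $z$ on $C_0$ pulls back to $z_1+z_2$, where $z_i$ is the monomial coordinate on $C_i'$. Then $\OOO_{H,Q}=\CC\{z\}+I_{C_0'}$. If $Q'$ is singular, its maximal ideal is minimally generated by $z_1$, $z_2$ and $\sigma+1$ monomials from $I_{C_0'}$. Thus $(H,Q)$ has embedding dimension at least $\sigma+2$. As $(X,Q)$ is a hypersurface, $\sigma\le2$. This is the second inequality in \eqref{eq-M}. The toric relations give the usual equations of degenerate cusps:
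\begin{equation}\label{eq-cusp}
\begin{array}{c|l|l}
\sigma&\text{relations on }H'&\text{equations of }H\\\hline
0&z_1z_2=y^{q-2},\ x=yz_1&xyz=x^2+y^q,\quad q\ge3\\
1&z_1y=x^{p-1},\ xz_2=y^{q-1}&xyz=x^p+y^q,\quad p,q\ge3\\
2&z_1w=x^p,\ xy=w^e,\ wz_2=y^q&xy=w^e,\ zw=x^p+y^q
\end{array}
\end{equation}
In the last row $p,q,e\ge2$. Every chain $[c_2,\dots,c_{k-1}]$ with $\sigma\le2$ arises in this way.
\end{de}

At each point of $C_0$, the threefold $X$ is a deformation of $H$. So its equation is obtained by adding a term $t\psi$ to the right side of the equation of $H$. At $P$ we use \eqref{eq-node}, and for $\sigma=2$ we take $\psi$ from the first of the two equations. Since $X$ is smooth at a general point of $C_0$, we have $\psi|_{C_0}\ne0$. Let $\kappa\ge0$ be the sum over all points of $C_0$ of the orders of $\psi|_{C_0}$.

\begin{lemma}[cf.\ \cite{Tzi09}]\label{lem-degree}
$\sum_{i=1}^k(c_i-2)=1-\kappa$.
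\end{lemma}

\begin{proof}
Let $L$ be the norm to $C_0$ of the conormal bundle of the $\diamond$-curves in $\ti H$, where these curves are taken separately if there are two. Then $\deg L=c_1$ if $k=1$, and $\deg L=c_1+c_k$ if $k\ge2$. At a general point of $C_0$ write $t=\xi\eta$. The expression
\[
\theta=d\xi|_{\{\eta=0\}}\otimes d\eta|_{\{\xi=0\}}
\]
does not depend on the factorization, and defines a meromorphic section of $L$. We compute the order of $\psi\theta$ at each point.

At a normal crossing point the order is $0$. At $P$, the conormal bundles are generated by $\xi/\zeta^a$ and $\eta/\zeta^{m-a}$, and $\zeta^m$ is a coordinate on $C_0$. So the order is $1$. At a pinch point, $t\psi=(x-\tau y)(x+\tau y)$ with $\tau^2=z$. Each factor restricts to $\pm2\tau y$ on the other branch, so the order is $1$.

Consider $Q$. Modulo $I_{C_0}^3$ at a general point nearby, $t\psi$ equals
\[
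x(yz-x),\qquad xyz,\qquad xy\qquad\text{for }\sigma=0,1,2,\text{ respectively}.
\]
If $\sigma\ge1$, the monomial $x$ vanishes to order $1$ along $C_1'$ and along the next curve of the middle chain. The same holds for $y$ and $C_2'$. If $\sigma=0$, the factors $x=yz_1$ and $yz-x=yz_2$ vanish to order $1$ along $C_1'$ and $C_2'$, respectively, and to order $2$ along the next curve. So the order at $Q$ is $4-\sigma$ in all three cases.

Summing, we get $c_1=3-\kappa$ if $k=1$, and $c_1+c_k=5-\sigma-\kappa$ if $k\ge2$.
\end{proof}

This proof uses only the local equations along $C_0$. The generality of $H$ enters in the next lemma.

\begin{lemma}
Every vertex of a middle chain has coefficient at least $2$ in $G$.
\end{lemma}

\begin{proof}
A general member is singular along $C_0$, so every $g\in\mm$ lies in $I_{C_0}^2$ at a general point of $C_0$. By \ref{fund}, this proves the claim for the $\diamond$-vertices. For the white vertices it suffices to show that $g|_H\in\mm_{Q,H}^2$.

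If $(H,Q)$ is a hypersurface in $\CC^3$, then a lift of $g|_H$ to $\CC^3$ lies generically in $I_{C_0}^2$. As $C_0$ is smooth, the lift lies in $I_{C_0}^2$ at $Q$ too. Otherwise $X$ is singular at $Q$ and $t\in\mm_{Q,X}^2$. Since $X$ has finitely many singular points and $t$ is general, $\mm\subset\mm_{Q,X}^2$.
\end{proof}

\begin{de}\label{end-nec}
We have associated a block with each non-Gorenstein node of $B$. The numbers $\alpha$ of \ref{def-adm} are the coefficients of the end curves of the block in $\pi^*F$, and they are less than $1$. At a Gorenstein node the corresponding coefficient is $1$. For a compact component $B_j\subset B$ with proper transform $\ti B_j$ we have
\begin{equation}\label{eq-Bj}
-K_X\cdot B_j=\ti B_j^2+\alpha+\alpha'.
\end{equation}
The left side is positive, so $\ti B_j^2=-1$ and $\alpha+\alpha'>1$. If one of the nodes on $B_j$ is Gorenstein, then $H$ is smooth or of type \typ{A} there. In this case $\ti B_j$ and the exceptional curves over that node form a leg.

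Thus $\Delta(H,C)$ is admissible. This proves all of Theorem \ref{thm-ss} except the existence statement.
\end{de}

\section{Semistable case: existence}

Fix an admissible graph $\Delta$ and an integer $N\gg0$. We construct a germ with a member $H=\{t=0\}$ whose graph is $\Delta$, and then show that a general member has the same graph.

\begin{de}\textbf{Blocks.}
A normal block is realized by the terminal point
\[
\{\xi\eta=\zeta^{dm}+t^N\}/\muu_m(a',-a',1,0),\qquad aa'\equiv1\bmod m.
\]

For a non-normal block we glue two pieces. The first is a neighborhood of a disk in the $\zeta$-axis of $\CC^3_{\xi,\eta,\zeta}/\muu_m(a,-a,1)$, with $t=\xi\eta$. For the second, let $\psi(z)$ be a general polynomial of degree $1-\sum_{i=1}^k(c_i-2)\ge0$. Take a neighborhood of a large disk in the $z$-axis of the threefold
\[
\{xyz=x^p+y^q+t\psi(z)\}\qquad\text{or}\qquad
\{xy=w^e+t\psi(z),\ zw=x^p+y^q\}.
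\]
If $k\ge2$, the equations and exponents are chosen according to \eqref{eq-cusp}. If $k=1$, we take the first equation with $p=q=2$; then $H$ has pinch points at $z=\pm2$. The singularities of this piece are ordinary double points at the roots of $\psi$ and, for the second system, an isolated \typ{cA}-point at the origin. So the piece is terminal.

Near a large circle in the $z$-axis, the two branches of $\{t=0\}$ are not permuted by monodromy. So there are coordinates $x',y',z$ with $t=x'y'$. Glue the pieces by
\[
z=\zeta^{-m},\qquad x'=\xi\zeta^{-b},\qquad y'=\eta\zeta^{b},\qquad b\equiv a\bmod m.
\]
By Lemma \ref{lem-degree}, the resulting middle chain has the required value of $\sum(c_i-2)$. For $k\ge2$, replacing $b$ by $b+m$ changes the weights of the two $\diamond$-vertices by $1$ in opposite directions. So a suitable $b$ realizes the block.
\end{de}

\begin{de}\textbf{Assembly.}\label{assembly}
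Each block comes with a surface $\{\zeta=0\}$ that has a Du Val point of type \typ{A}. It meets $H$ in two branches, which are attached to the two ends of the block. Glue consecutive blocks along these branches by \ref{glue}, choosing each $\sigma_i$ to be an equation of $\{\zeta=0\}$. Then attach the legs using \eqref{eq-legpiece}. We get a germ $(X,C)$ with $\Delta(H,C)=\Delta$, and the surfaces $\{\zeta=0\}$ glue to a normal surface $F$.

The divisor $K_X+F$ is Cartier. Its pull-back to $\ti H$ is $K_{\ti H}+D$, where $D$ is the chain of blocks together with the two unused branches. By adjunction it has degree $0$ on every component of $C$. So $-K_X$ is positive on the components not contained in $F$. It is positive on the others by \eqref{eq-Bj} and condition (b). By (a), the graph contracts to a cyclic quotient singularity, a smooth point or a $0$-curve. Lemma \ref{lem-contr} shows that $(X,C)$ is an extremal curve germ.

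Now $F\in|{-}K_X|$ by \ref{facts}(i). The compact curves on the minimal resolution of $F$ form a chain of $(-2)$-curves. Hence $(X,C)$ is semistable.
\end{de}

\begin{lemma}\label{lem-four}
Let $k\ge1$, and let $h_0,\dots,h_{k+1}$ and $c_1,\dots,c_k$ be positive integers such that
\[
h_{i-1}+h_{i+1}=c_ih_i\quad\text{and}\quad h_i\ge2\qquad(1\le i\le k).
\]
Assume that $\gcd(h_0,h_1)=1$ and that $c_i\ge2$ for $1<i<k$. Then the four numbers $h_0,h_1,h_k,h_{k+1}$ determine $k$ and $c_1,\dots,c_k$.
\end{lemma}

\begin{proof}
Fix integers $n_0,n_1$ with $n_1h_0-n_0h_1=1$. Define $v_i=(n_i,h_i)\in\ZZ^2$ by $v_{i-1}+v_{i+1}=c_iv_i$. Then $n_{i+1}h_i-n_ih_{i+1}=1$ for all $i$. So the fractions $n_i/h_i$, $1\le i\le k$, are increasing and are not integers. Consecutive ones differ by $1/(h_ih_{i+1})$, so no integer lies between them. Hence $n_1/h_1$ and $n_k/h_k$ have the same integer part.

Together with $n_kh_{k+1}\equiv-1\bmod h_k$, this determines $v_k$, and then $v_{k+1}$. We have $k=1$ exactly when $v_k=v_1$. Otherwise $v_2,\dots,v_{k-1}$ give the minimal regular subdivision of the cone spanned by $v_1$ and $v_k$. So all the $v_i$ are determined.
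\end{proof}

\begin{proposition}
A general member of $|\OOO_X|_C$ on the germ of \textup{\ref{assembly}} has the graph $\Delta$.
\end{proposition}

\begin{proof}
For a general $g\in\mm$ and a general small $\lambda$, the member $H_\lambda=\{t+\lambda g=0\}$ is general. Its graph $\Delta_\lambda$ is admissible by Section \ref{sec-nec}. Near smooth points of $H$ the surface $H_\lambda$ is smooth. At isolated singular points of $H$, Lemma \ref{lem-stable} applies.

Let $C_0$ be a double curve of $H$, and $P\in C_0$ the non-Gorenstein point. By (c) and \ref{fund}, $g$ vanishes to order at least $2$ along $C_0$ on both branches of $H$. So at $P$ we can write
\[
t=\xi\eta,\qquad g=\xi^2g_1(\xi,\zeta)+\eta^2g_2(\eta,\zeta)+\xi\eta g_3.
\]
Let $\varepsilon$ be the invariant unit close to $1$ that satisfies $\varepsilon(1+\lambda g_3)=1+\lambda^2\varepsilon^2g_1g_2$. Then
\[
\varepsilon(t+\lambda g)=(\eta+\lambda\varepsilon g_1\xi)(\xi+\lambda\varepsilon g_2\eta).
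\]
Thus $H_\lambda$ also has two branches along $C_0$. The first one projects isomorphically to the $(\xi,\zeta)$-plane, and on it
\[
g=-\xi\eta/\lambda=\varepsilon\,\xi^2g_1(\xi,\zeta).
\]
So this projection identifies the branch with the corresponding branch of $H$, and preserves the divisor of $g$. It fixes the branches of $C$ lying in $\{\eta=0\}$, since $g_1\xi$ vanishes on them. The second branch is treated in the same way.

It follows that $\Delta_\lambda$ and $\Delta$ can differ only in their middle chains. Let $h_1,\dots,h_k$ be the orders of $g$ along the middle chain of $C_0$ in $\Delta$, and let $h_0,h_{k+1}$ be its orders along the two neighboring curves. These are coefficients of $G$. By (c) and Lemma \ref{lem-G}, they satisfy the assumptions of Lemma \ref{lem-four}. Moreover, by \ref{fund} the set $\{t=g=0\}$ coincides with $C_0$ near every point of $C_0\setminus\{P\}$.

This set is also the zero set of $g$ on $H_\lambda$. Together with the computation at $P$, this shows that the divisor of $g$ on $\ti H_\lambda$ has no non-compact component meeting the middle chain. So the orders of $g$ along that chain satisfy the linear relations of Lemma \ref{lem-four}. They are at least $2$, by (c) for $\Delta_\lambda$. The first two and the last two orders can be read off at $P$, so they equal $h_0,h_1,h_k,h_{k+1}$. By Lemma \ref{lem-four}, the middle chains coincide.
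\end{proof}

This completes the proof of Theorem \ref{thm-ss}.

\begin{proof}[Proof of Corollary \textup{\ref{cor-IA}}]
On a germ of type \type{IA}, a general $F$ is a general anticanonical member of $(X,P)$ \cite[(0.4.14)]{Mor88}. By \cite[\S 6]{Rei87}, if the index is at least $3$, then $P$ is of type \typ{cD/3} or \typ{cA/m}. In the second case $F$ is of type \typ{A}, so the germ is semistable with one block.

Conversely, on the germs constructed for these graphs, some member of $|{-}K_X|$ meets $C$ only at $P$, and $-K_X\cdot C_i<1$ for all $i$. So a general member also meets $C$ only at $P$, and the germs are of type \type{IA}.
\end{proof}

\begin{de}\textbf{Examples.}\label{examples}
(i) For $m\ge3$, take the normal block $[m+2,2,\dots,2]=m^2/(m-1)$. Attach legs of total length $m+1$ to the first vertex and a leg of length $1$ to the last. Contracting the legs gives the fiber $[1,2,\dots,2,1]$. So $\QQ$-conic bundles of type \type{IA} with normal $H$ exist in every index. For irreducible $C$ they exist only in index $2$ \cite[Th.~1.5]{MP11}.

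(ii) The graph
\[
\begin{array}{c@{\,}c@{\,}c@{\,}l}
\circ&\lin&\overset{4}{\circ}&\lin\overset{4}{\diamond}\lin\overset{1}{\diamond}\lin\circ\lin\circ\lin\overset{3}{\circ}\\[-3pt]
|&&|&\\[-3pt]
\bullet&&\bullet&
\end{array}
\]
is a fiber, with multiplicities $1,1,2,7,5,3,1$ in the upper row. It gives a $\QQ$-conic bundle of index $7$ whose general member $H$ has a degenerate cusp. This is impossible for irreducible $C$ \cite[Prop.~6.7]{MP11}.

(iii) The graph
\[
\bullet\lin\overset{4}{\circ}\lin\bullet\lin\circ\lin\overset{5}{\circ}\lin\boxed{3}
\]
has $\alpha+\alpha'=\frac12+\frac23$. It gives $\QQ$-conic bundles with points of indices $2$ and $3$.

(iv) The block
\[
\circ\lin\circ\lin\overset{4}{\circ}\lin\overset{4}{\diamond}\lin\overset{1}{\diamond}\lin\circ\lin\circ\lin\overset{4}{\circ}
\]
of index $10$ is admissible, with $G=(1,1,1,2,7,5,3,1)$. It contracts to $[2,2,3,2]=11/8$, which is not a \typ{T}-singularity. So $Z$ is not terminal. An irreducible divisorial germ has terminal $Z$ \cite[Th.~3.1]{MP11}, hence $f$ is flipping. Thus a general $H$ can be non-normal on an irreducible flipping germ. This also follows from \cite[Th.~1.8, Prop.~6.3]{MP11}. Such germs have to be excluded from the normality assertion for $H$ in \cite[Th.~1.1]{MP19}.
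\end{de}

\section{On index three $\QQ$-conic bundles}

We compute the anticanonical ring by restriction to $F$, as was done for index two in \cite[\S 12]{MP08a}.

\begin{proof}[Proof of Theorem \textup{\ref{thm-3}}]
Let $R=\bigoplus_{n\ge0}H^0(X,\OOO_X(-nK_X))$, and let $x_1\in R_1$ define a general $F$. By \cite[\S 6]{Rei87},
\[
F^\sharp=\{xy=s^k\}\quad\text{or}\quad\{s^2+x^3+y^3=0\},
\]
where $x,y,s$ have $\muu_3$-weights $1,2,0$. We may assume that $-K_X$ corresponds to the weight $1$. By \ref{facts}(i), for $n\ge1$ the module $(R/x_1R)_n$ is the part of weight $n$ of $\OOO_{F^\sharp}$. It is free of rank $2$ over $\OOO_Z$. Hence $x_1$ and two coordinates on $Z$ form a regular sequence in $R$.

Put $A=\OOO_{F^\sharp}/\mm\OOO_{F^\sharp}$. It has length $6$. By \eqref{eq-double}, the ideal $\mm\OOO_F$ defines a tangent vector at $P$ that does not lie on the tangent cone of $F$. The generators of $\mm_{P,F}$ are $x^3,y^3,s$ in the first case and $x^3,xy,s$ in the second. The tangent cone is $x^3\cdot y^3=0$ and $(x^3)^2=0$, respectively. So, after scaling, in both cases the relations
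\[
s=cx^3,\qquad xy=c'x^3,\qquad x^3+y^3=0
\]
hold in $A$ for some constants $c,c'$. Replacing $y$ by $y-c'x^2$ and comparing lengths, we get $A=\CC[x,y]/(xy,\,x^3+y^3)$.

The parts of $A$ of weights $0,1,2$ have the bases $\{1,x^3\}$, $\{x,y^2\}$, $\{y,x^2\}$. Therefore $R/(x_1,\mm)R$ is generated by $x_2=x$ and $w=y^2$ in degree $1$, by $y$ in degree $2$, and by $z=1$ in degree $3$. The elements \eqref{eq-ideal} are relations. They generate all relations, because the quotient by them is spanned over $\CC[z]$ by $1,x_2,x_2^2,x_2^3,w,y$.

These five elements are, up to sign, the Pfaffians of the matrix in \ref{ex-pf} with $u=t=x_1=0$. So $R/(x_1,\mm)R$ is Gorenstein. Hence $R$ is a Gorenstein quotient of $\OOO_Z[x_1,x_2,w,y,z]$ of codimension $3$, defined by five equations. By the structure theorem \cite{BE77}, these are the Pfaffians of a homogeneous skew-symmetric $5\times5$ matrix. As $X=\Proj R$, the first assertion follows.

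Conversely, let $R$ be the ring defined by such Pfaffians. It is Gorenstein and flat over $\OOO_Z$. Its resolution ends in degree $7$, and the degrees of the variables add up to $8$, so $\omega_R\simeq R(-1)$. The central fiber of $X=\Proj R$ is a connected curve. It meets $\{x_1=0\}$ only at $P=(0:0:0:0:1)$, so $X$ is Gorenstein at its other points. By assumption, $\muu_3$ acts freely in codimension one on the chart $z=1$. So $\OOO_X(-K_X)\simeq\OOO_X(1)$ is relatively ample and has index $3$ at $P$.
\end{proof}

\begin{de}\textbf{Example.}\label{ex-pf}
Let $Z=\CC^2_{u,t}$ and $b=x_2^2-x_1^2$. The skew-symmetric matrix with upper triangle
\[
\begin{pmatrix}
u&t^2&x_2&w\\
&w&-x_1^2&y\\
&&-y&b\\
&&&z
\end{pmatrix}
\]
gives the equations
\begin{gather*}
x_2w=uy-t^2x_1^2,\qquad w^2=t^2y-ub,\\
uz=x_2y+x_1^2w,\qquad t^2z=x_2b+wy,\qquad wz=y^2-x_1^2b.
\end{gather*}
The central curve has four components. Two are given by $w=y=b=0$, and two by $w=x_2=y^2+x_1^4=0$. In the chart $z=1$, eliminating $w$ and $u$ gives
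\[
\{t^2=x_2b+y^3-x_1^2by\}/\muu_3(1,1,2,0).
\]
The origin is a simple \typ{cD/3} point. By the Jacobian criterion, $X$ is smooth at all other points of $C$. So this is a $\QQ$-conic bundle of type $(2,1,1)$ in Theorem \ref{thm-cD}, with four legs of length $1$.
\end{de}

\end{document}
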